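\documentclass[11pt]{amsart}
\allowdisplaybreaks[4]
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=black,citecolor=red]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\p{\partial}
\def\bap{\bar{\partial}}
\def\bj{\bar{j}}
\def\m{\mathcal}
\def\eps{\epsilon}
\def\cl{\mathrm{cl}}

\begin{document}

\title{Singularity Torsion and Anomaly Formulas for Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
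Let $f$ be a relevant or marginal deformation of a non-degenerate quasi-homogeneous polynomial on $\C^n$. We prove the holomorphic anomaly formula for the 2nd torsion type invariant of $\Delta_f$ with no restriction on the weights, and we evaluate the anomaly term by an integral of critical values. Outside the homogeneous case this term can be unbounded along a marginal deformation. We also fix the holomorphic ambiguity: when $f$ is Morse, the torsion is expressed through the anomaly term, the critical values, the Hessians and the $tt^*$ geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $tt^*$ geometry \cite{CV91} of an $N=2$ theory equips its space of couplings with the closed form $\tr(C_i\bar C_{\bj})\,du^i\wedge d\bar u^j$. Cecotti and Vafa \cite{CV93} related the potential of this form to an isomonodromic tau function and, for sigma models, to the Ray--Singer torsion. On the Calabi--Yau side the corresponding statement is the genus 1 holomorphic anomaly equation of \cite{BCOV}. Its mathematical form rests on the curvature theorem of Bismut--Gillet--Soul\'e \cite{BGS}; see \cite{FLY}.

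On the Landau--Ginzburg side one starts from a quasi-homogeneous polynomial $f_0$ on $\C^n$, a deformation $f=f_0+\sum u^i\phi_i$, and the Laplacian $\Delta_f$ of $\bap+df\wedge$. Let $q_M$ and $q_m$ be the largest and smallest weights of the variables. Fan and Fang \cite{FF} introduced the torsion $T^2(f_0)$ under the condition $q_M-q_m<\frac13$. Tang \cite{Tang} treated deformations and proved that, for \emph{homogeneous} $f_0$,
\begin{equation}\label{Tang}
\bap_{\bj}\p_i\log T^2(f)=(-1)^n\tr C_i\bar C_{\bj}-\Big(\Tr(-1)^N\int_0^t\phi_ie^{-t'\Delta_f}\bar\phi_{j}e^{-(t-t')\Delta_f}dt'\Big)_1 .
\end{equation}
Here $(\ )_1$ is the coefficient of $t$ as $t\to0$. It is shown in \cite{Tang} to vanish for marginal deformations, and it is left unevaluated for relevant ones.

Later, Dai and Yan \cite{DY} obtained pointwise heat kernel expansions without the condition $q_M-q_m<\frac13$. Their expansion of the heat trace at fixed $f$ is for homogeneous polynomials. Recently Tang and Yan \cite{TY} studied the $\mathbb Z_n$-invariant sector for families of homogeneous polynomials of degree $n$. They proved the anomaly formula and the transformation law under $GL(n,\C)$, and identified a modified torsion with the BCOV invariant of the hypersurface, up to a constant. To our knowledge, no anomaly formula is available for unequal weights, and the last term of \eqref{Tang} has not been computed for relevant deformations.

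We address both points. Fix any weights $q_1,\dots,q_n\in(0,\frac12]$. Let $M$ be the space of all polynomials $f=f_0+(\text{terms of weight}<1)$, where $f_0$ has weight $1$ and an isolated critical point. Marginal and relevant parameters may thus vary together, and they need not be small. Write $f'$ for the gradient, $f''$ for the Hessian, and $Ef=\sum z_\nu\,\p f/\p z_\nu$. Put
\begin{equation}\label{IA}
\begin{aligned}
I_f(s)&=\frac1{\pi^n}\int_{|f'|\ge1}\frac{|f-Ef|^2\,|\det f''|^2}{|f'|^{2n+2s}}\,dz\qquad(\re s\gg0),\\
A(f)&=\Res_{s=0}\frac{(1-s)\Gamma(n+s)}{\Gamma(1+s)}\,I_f(s),
\end{aligned}
\end{equation}
where $dz$ is Lebesgue measure. Our main result is the following.

\begin{Thm}[Anomaly Formula, Theorem \ref{af}]\label{T1}
For arbitrary weights and every $f\in M$, the functions $I_f(s)$ and $\zeta^2_f(s)$ extend meromorphically to $\re s>-q_m$. The function $\log T^2(f)+(-1)^nA(f)$ is smooth on $M$, and
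$$\bap_{\bj}\p_i\big(\log T^2(f)+(-1)^nA(f)\big)=(-1)^n\tr C_i\bar C_{\bj}.$$
\end{Thm}

Here $\zeta_f^2$ is the zeta function of \cite{FF,Tang}, and $-\log T^2(f)$ is the coefficient of $s$ in its Laurent expansion at $0$. This is the usual derivative whenever $\zeta^2_f$ is regular at $0$. We do not claim regularity for all weights, but it holds in both cases of the next theorem.

\begin{Thm}[Theorems \ref{hom} and \ref{blow}]\label{T2}
\leavevmode
\begin{enumerate}
\item If $f_0$ is homogeneous, then $A$ is smooth. It is a polynomial in the relevant parameters and their conjugates, and it vanishes when they do. For $n=1$ we have $A(f)=\frac1\mu|\sum_aw_a|^2$, where $w_1,\dots,w_\mu$ are the critical values of $f$.
\item For the marginal deformation $f_u=\frac16x^6+\frac u7x^3y^7+\frac1{14}y^{14}$ we have $A(f_u)\ge c\,u^{-35}$ for small $u>0$, with $c>0$. Consequently $\log T^2(f_u)\to-\infty$ as $u\to0^+$.
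\end{enumerate}
\end{Thm}

By (1), the term $(\ )_1$ in \eqref{Tang} equals $(-1)^n\bap_{\bj}\p_iA$, and we recover the marginal case of \cite{Tang}. By (2), that marginal formula is false for unequal weights, even when $q_M-q_m<\frac13$. The correction $A$ in Theorem \ref{T1} therefore cannot be dropped.

An anomaly formula determines the torsion only up to a pluriharmonic function. We determine this function as well. Let $\zeta_R$ be the Riemann zeta function, and let $C_f$ be multiplication by $f$ followed by harmonic projection.

\begin{Thm}[Theorem \ref{morse}]\label{T3}
Let $f\in M$ have non-degenerate critical points $x_1,\dots,x_\mu$. Set $\m E(f)=\tr C_f\bar C_f-\sum_a|f(x_a)|^2\ge0$. Then
\begin{align*}
(-1)^n\log T^2(f)={}&\sum_a|f(x_a)|^2-A(f)+\frac1{12}\sum_a\log|\det f''(x_a)|\\
&+n\mu\,\zeta_R'(-1)+4\int_1^\infty\m E(\beta f)\log\beta\,\frac{d\beta}\beta .
\end{align*}
\end{Thm}

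So, up to explicit terms, the singularity torsion is the $tt^*$ potential of \cite{CV93}, normalized in the massive limit $\beta\to\infty$.

We do not compute a full heat expansion. The zeta function is first expressed through $\Tr(-1)^N|z|^2e^{-t\Delta_f}$. Supersymmetry, applied to the linear deformations of $f$, then gives an exact formula for the difference between this supertrace and a Gaussian integral over $\C^n$. The formula involves only the variance of a Brownian loop, and B\'ezout's theorem controls it for all weights. Brownian bridges are also used for the small-time analysis in \cite{TY}. Our supertrace identities are instances of the $AB$ argument of \cite{CFIV}, as applied in \cite{Tang}. The limit $\beta\to\infty$ follows the strategy of Bismut and Zhang \cite{BZ} for the Ray--Singer torsion.

The plan of the paper is as follows. Section 2 fixes the notation and recalls the Hodge theory. Section 3 treats the heat kernel and the zeta function. Section 4 proves a transgression formula, and Section 5 deduces the small-time asymptotics from it. Section 6 proves the three theorems above. The main estimate is proved in Appendix A.

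\section{Background and Basic Definitions}

\subsection{The supersymmetry algebra}
We use the flat metric for which the forms $dz_\nu,d\bar z_\nu$ are orthonormal. Let $e_\nu=dz_\nu\wedge$ and $\bar e_\nu=d\bar z_\nu\wedge$, with adjoints $\iota_\nu,\bar\iota_\nu$. Greek subscripts on a function denote derivatives in $z$, and repeated indices are summed. The supercharges are
\begin{align*}
\bap_f&=\bar e_\nu\p_{\bar z_\nu}+f_\nu e_\nu,&\bap_f^\dag&=-\bar\iota_\nu\p_{z_\nu}+\overline{f_\nu}\,\iota_\nu,\\
\p_f&=e_\nu\p_{z_\nu}+\overline{f_\nu}\,\bar e_\nu,&\p_f^\dag&=-\iota_\nu\p_{\bar z_\nu}+f_\nu\bar\iota_\nu .
\end{align*}
Their only non-zero anticommutators are $\{\bap_f,\bap_f^\dag\}=\{\p_f,\p_f^\dag\}=\Delta_f$, where
\begin{equation}\label{Delta}
\Delta_f=-\p_{z_\nu}\p_{\bar z_\nu}+|f'|^2+L_f,\qquad L_f=f_{\nu\lambda}e_\nu\bar\iota_\lambda+\overline{f_{\nu\lambda}}\,\bar e_\nu\iota_\lambda .
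\end{equation}
Thus $L_f$ is the derivation of the exterior algebra that acts on $1$-forms by
$$H=\begin{pmatrix}0&f''\\ \overline{f''}&0\end{pmatrix},\qquad\det H=(-1)^n|\det f''|^2.$$
Let $N$ be the number operator and $\ell=e_\nu\bar e_\nu$. Then $N$, $\ell$ and $\ell^\dag$ commute with $\Delta_f$, and direct computation gives
\begin{equation}\label{kahler}
[\ell,\ell^\dag]=N-n,\quad[N,\ell]=2\ell,\quad[\p_f,\ell^\dag]=\bap_f^\dag,\quad\ell=\{\p_f,[\bap_f,|z|^2]\}.
\end{equation}

\subsection{Basic definitions}
Give $z_\nu$ the weight $q_\nu\in\mathbb Q\cap(0,\frac12]$. The weights of every non-degenerate quasi-homogeneous polynomial lie in this range; see \cite{FF}. Throughout, $\eps=q_m$.

\begin{Def}
Let $\m P$ be the span of the monomials of weight $\le1$. Let $M\subset\m P$ be the open set of those $f$ whose weight $1$ part $f_0$ has no critical point other than $0$.
\end{Def}

For $\phi\in\m P$ we write $\delta_\phi$ and $\bar\delta_\phi$ for $\p/\p u$ and $\p/\p\bar u$ along $f+u\phi$. For a basis $\{\phi_i\}$ of $\m P$ we put $\p_i=\delta_{\phi_i}$ and $\bap_{\bj}=\bar\delta_{\phi_j}$. The space $M$ is preserved by
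$$f\mapsto\lambda f,\qquad f\mapsto f^\lambda:=f(\lambda\,\cdot),\qquad f\mapsto f-pz:=f-p_\nu z_\nu\qquad(\lambda\in\C^*,\ p\in\C^n).$$

\begin{lem}
There is a constant $C_0$, locally uniform in $f\in M$, such that
\begin{equation}\label{tame}
|z|\le C_0(1+|f'|),\qquad|\p_z^\alpha f|\le C_0(1+|f'|)^{2-2\eps}\quad(|\alpha|\ge2).
\end{equation}
\end{lem}
\begin{proof}
Write $z_\nu=\lambda^{q_\nu}y_\nu$ with $|y|=1$ and $\lambda>0$. As $\lambda\to\infty$, we have $\lambda^{q_\nu-1}f_\nu(z)\to(f_0)_\nu(y)$ uniformly, for each $\nu$. Hence $|f'(z)|\ge c\lambda^{1/2}$ for large $\lambda$. On the other hand, $|z|\le\lambda^{1/2}$ and $|\p_z^\alpha f|\le C\lambda^{1-2\eps}$ for $\lambda\ge1$.
\end{proof}

In particular $f':\C^n\to\C^n$ is proper. Its degree $\mu$ is the dimension of the Jacobi ring $\m J(f)=\C[z]/(f_1,\dots,f_n)$, and it is constant on $M$. We set
$$\kappa(f)=\sum_{f'(x)=0}|f(x)|^2,$$
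where critical points are counted with multiplicity. This function is continuous on $M$.

\vskip 0.1cm
\noindent\textbf{Remark:} Let $\m G\subset GL(n,\C)$ be the connected group of substitutions that send each $z_\nu$ to a combination of variables of weight $\le q_\nu$. It preserves $M$ and contains a Borel subgroup, so it acts transitively on constant Hermitian metrics. All our results therefore hold for every such metric, once \eqref{IA} and the Hessians are computed in unitary coordinates. This includes the metric of \cite{Tang}, whose Laplacian is twice \eqref{Delta}.

\subsection{Hodge theory and the operators $C_i$}
By \eqref{tame}, $f$ is strongly elliptic: $\eta|\nabla f|^k-|\nabla^kf|\to+\infty$ at infinity for all $\eta>0$ and $k\ge2$. We may thus use the following result.

\begin{Thm}[\cite{Fan,LW}]\label{hodge}
For a strongly elliptic polynomial $f$ on $\C^n$, the operator $\Delta_f$ has discrete spectrum. Taking classes maps $\m H=\ker\Delta_f$ isomorphically onto the cohomology of $\bap_f$ on smooth forms. This cohomology is $\m J(f)\,dz_1\wedge\dots\wedge dz_n$, placed in degree $n$.
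\end{Thm}

Let $\Pi$ be the projection onto $\m H$. For a polynomial $\phi$, let $C_\phi=\Pi\circ\phi$ and $\bar C_\phi=\Pi\circ\bar\phi$ act on $\m H$; these operators are adjoint to each other. Put $C_i=C_{\phi_i}$ and $\bar C_{\bj}=\bar C_{\phi_j}$. For $\alpha\in\m H$, the form $\phi\alpha-C_\phi\alpha$ is $\bap_f$-exact. So $C_\phi$ is conjugate to multiplication by $\phi$ on $\m J(f)$, and \emph{its eigenvalues are the values of $\phi$ at the critical points of $f$}.

\section{Heat Kernel Analysis and Zeta Functions}

\subsection{Heat kernel for $\Delta_f$}
Let $b:[0,1]\to\C^n$ be the Brownian bridge, normalized by $\E\,b_\nu(\tau)\overline{b_\lambda(\tau')}=\delta_{\nu\lambda}\tau(1-\tau')$ for $\tau\le\tau'$. Put
$$\gamma(\tau)=(1-\tau)z+\tau w+\sqrt t\,b(\tau),\qquad[\phi]=\int_0^1\phi(\gamma(\tau))\,d\tau .$$
Let $Y(\tau)$ solve $\dot Y=-tY\,H(\gamma(\tau))$ with $Y(0)=1$. The potential in \eqref{Delta} is continuous, Hermitian and bounded below. The Feynman--Kac formula (see \cite{Gu}) therefore gives the kernel of $e^{-t\Delta_f}$ as
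\begin{equation}\label{FK}
p_t(z,w)=\frac{e^{-|z-w|^2/t}}{(\pi t)^n}\,\E\Big(e^{-t[|f'|^2]}\,\Lambda^*Y(1)\Big).
\end{equation}
Let $\m S$ denote the space of Schwartz forms.

\begin{lem}\label{schwartz}
The kernel $p_t$ is a Schwartz function of $(z,w)$ that depends smoothly on $(t,f)\in(0,\infty)\times M$. The map $(t,f,\alpha)\mapsto e^{-t\Delta_f}\alpha$ is continuous from $[0,\infty)\times M\times\m S$ to $\m S$.
\end{lem}
\begin{proof}
By \eqref{tame}, $|f'|^2-\|L_f\|\ge c|z|^2-C$. By Gronwall's inequality, each derivative of the integrand of \eqref{FK} in $(z,w,t,f)$ is bounded by $e^{-c\int|\gamma|^2}$ times a polynomial in $|z|+|w|+\|b\|_\infty$, locally uniformly in $(t,f)$. Also $\int|\gamma|^2\ge c'(|z|^2+|w|^2)-t\|b\|_\infty^2$. We may decrease $c$ until $\E\,e^{2ct\|b\|_\infty^2}<\infty$, and the first claim follows.

For the second claim, write $e^{-t\Delta_f}\alpha(z)$ as an expectation over free Brownian paths starting at $z$. The multiplier and its $z$-derivatives are polynomially bounded, uniformly for bounded $t\ge0$. This gives local equicontinuity on $\m S$. Dominated convergence gives pointwise continuity, and on bounded subsets of $\m S$ pointwise convergence implies convergence in $\m S$.
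\end{proof}

Write $\Str=\Tr(-1)^N$. Consider a product of polynomial differential operators and heat operators with positive total time. By Lemma \ref{schwartz}, it has a Schwartz kernel that depends continuously on $f$ and on the times, even when some of the times vanish. Hence $\Str$ is graded cyclic on such products, and Duhamel's formula may be applied under $\Str$. We use both facts freely.

The eigenvalue $1$ of $e^{-\Delta_f}$ is isolated and has constant multiplicity. So $\Pi=e^{-\Delta_f}\Pi e^{-\Delta_f}$ and $\tr C_i\bar C_{\bj}$ are smooth on $M$.

\subsection{Heat trace and zeta function}
Comparison with a harmonic oscillator gives $\Tr e^{-t\Delta_f}=O(t^{-2n})$ as $t\to0$. So the following definition makes sense for all weights.

\begin{Def}[\cite{FF,Tang}]
For $\re s>2n$,
$$\zeta_f^2(s)=\frac1{2\Gamma(s)}\int_0^\infty t^{s-1}\Str N^2(e^{-t\Delta_f}-\Pi)\,dt .$$
\end{Def}

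The central quantity of this paper is
$$Z_t=Z_t(f)=(-1)^n\Str|z|^2e^{-t\Delta_f}.$$

\begin{prop}\label{ZN}
$\displaystyle\frac12\Str N^2(e^{-t\Delta_f}-\Pi)=(-1)^n\frac{dZ_t}{dt}$.
\end{prop}
\begin{proof}
By \eqref{kahler} and cyclicity, $\Str(N-n)e^{-t\Delta_f}=0$ and
$$\Str(N-n)^2e^{-t\Delta_f}=\Str[N,\ell]\ell^\dag e^{-t\Delta_f}=2\Str\ell\ell^\dag e^{-t\Delta_f}.$$
Moreover $(N-n)\Pi=0$ and $\Str(e^{-t\Delta_f}-\Pi)=0$. So the left side of the claim is $\Str\ell\ell^\dag e^{-t\Delta_f}$. Substitute $\ell=\{\p_f,[\bap_f,|z|^2]\}$, and move first $\p_f$ and then $\bap_f$ around the supertrace:
$$\Str\ell\ell^\dag e^{-t\Delta_f}=\Str[\bap_f,|z|^2]\,\bap_f^\dag e^{-t\Delta_f}=-\Str|z|^2\Delta_fe^{-t\Delta_f}.\qedhere$$
\end{proof}

\section{Computation of $\bap_{\bj}\p_i\Tr(-1)^N|z|^2e^{-t\Delta_f}$}

For polynomial differential operators $X_0,\dots,X_k$, set
$$\langle X_0,\dots,X_k\rangle_t=(-1)^n\int\Str X_0e^{-t\tau_0\Delta_f}\cdots X_ke^{-t\tau_k\Delta_f}\,d\tau_1\cdots d\tau_k,$$
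where the integral is over $\tau_j\ge0$, $\sum\tau_j=1$. Thus $Z_t=\langle|z|^2\rangle_t$. For $\phi,\psi\in\m P$ define the Hermitian form
$$G_t(\phi,\psi)=\langle\bar\psi,\phi\rangle_t .$$
For a polynomial $X(z,\bar z)$, put
$$\m DX=\{\bap_f^\dag,[\p_f,X]\}=\overline{f_\nu}X_\nu+X_{\nu\lambda}e_\nu\bar\iota_\lambda .$$
Then $\delta_\phi\Delta_f=\m D\phi$ and $\m D|z|^2=\overline{Ef}$.

\begin{lem}\label{ward}
For $\phi,\psi,\chi\in\m P$,
\begin{gather}
\delta_\chi G_t(\phi,\psi)=\delta_\phi G_t(\chi,\psi),\qquad\bar\delta_\chi G_t(\phi,\psi)=\bar\delta_\psi G_t(\phi,\chi),\label{closed}\\
\delta_\phi Z_t=-t\,G_t(\phi,Ef).\label{moment}
\end{gather}
\end{lem}
\begin{proof}
Let $d_1$ and $d_2$ be the supercommutators with $\bap_f^\dag$ and $\p_f$. These odd derivations annihilate $\bar\psi$ and the heat operator, and $\m D=d_1d_2=-d_2d_1$. Since $\Str$ vanishes on their images, any two polynomial functions $X,X'$ satisfy
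$$\langle\bar\psi,\m DX,X'\rangle_t=\langle\bar\psi,d_2X,d_1X'\rangle_t=\langle\bar\psi,X,\m DX'\rangle_t .$$
In the same way, $\langle\m DX,X'\rangle_t=\langle X,\m DX'\rangle_t$. Duhamel's formula now gives
\begin{align*}
\delta_\chi G_t(\phi,\psi)&=-t\langle\bar\psi,\m D\chi,\phi\rangle_t-t\langle\bar\psi,\phi,\m D\chi\rangle_t\\
&=-t\langle\bar\psi,\m D\chi,\phi\rangle_t-t\langle\bar\psi,\m D\phi,\chi\rangle_t,
\end{align*}
which is symmetric in $\phi$ and $\chi$. The second identity in \eqref{closed} is the conjugate of the first. Finally, $\delta_\phi Z_t=-t\langle|z|^2,\m D\phi\rangle_t=-t\langle\overline{Ef},\phi\rangle_t$.
\end{proof}

\begin{Thm}[Transgression Formula]\label{trans}
For all $f\in M$ and $\phi,\psi\in\m P$,
$$\bar\delta_\psi\delta_\phi Z_t=-t^2\frac d{dt}G_t(\phi,\psi).$$
\end{Thm}
\begin{proof}
Pull-back by $z\mapsto\lambda z$ conjugates $|\lambda|^2\Delta_f$ to $\Delta_{f^\lambda}$. Hence
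\begin{equation}\label{scale}
G_t(\phi^\lambda,\psi^\lambda)\big|_{f^\lambda}=G_{|\lambda|^2t}(\phi,\psi)\big|_f,\qquad Z_t(f^\lambda)=|\lambda|^{-2}Z_{|\lambda|^2t}(f).
\end{equation}
Applying $\p/\p\bar\lambda$ to the first identity at $\lambda=1$, we get
$$(\bar\delta_{Ef}G_t)(\phi,\psi)+G_t(\phi,E\psi)=t\frac d{dt}G_t(\phi,\psi).$$
By \eqref{closed}, the left side is $\bar\delta_\psi\big(G_t(\phi,Ef)\big)$. Now use \eqref{moment}.
\end{proof}

\noindent\textbf{Remark:} By Proposition \ref{ZN}, the $t$-derivative of this identity is the transgression formula of \cite{Tang}, here without weight conditions. Section 5 needs the integrated form.

\begin{Cor}\label{large}
As distributions on $M$,
$$\bap_{\bj}\p_i\int_t^\infty Z_r\frac{dr}{r^2}=G_t(\phi_i,\phi_j)-\tr C_i\bar C_{\bj}.$$
\end{Cor}
\begin{proof}
For $r\ge4$, the integrand defining $G_r(\phi,\psi)$ is bounded by the product of the Hilbert--Schmidt norms of $\phi e^{-\Delta_f}$ and $\psi e^{-\Delta_f}$. For $0<\tau_0<1$ it tends to $\Str\bar\psi\Pi\phi\Pi$ as $r\to\infty$. So $G_r(\phi,\psi)\to\tr C_\phi\bar C_\psi$, locally boundedly on $M$. Likewise $Z_r$ is bounded for $r\ge4$, locally uniformly on $M$. Divide Theorem \ref{trans} by the square of the time and integrate.
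\end{proof}

\section{Small Time Asymptotics}

\subsection{Separating the constant mode}
In this section $w=z$, so $\gamma=z+\sqrt t\,b$ is a loop. Let $g_\sigma(p)=(\pi\sigma)^{-n}e^{-|p|^2/\sigma}$, and put
$$P=[f'],\qquad S=[|f'-P|^2],\qquad J=(-1)^nt^{-2n}\det(1-Y(1)).$$
We introduce a second parameter $\sigma>0$ and the signed densities
$$\rho_{\sigma,t}=g_\sigma(P)\,e^{-tS}J\quad(t>0),\qquad\rho_{\sigma,0}=g_\sigma(f'(z))\,|\det f''(z)|^2 .$$
The second one is the local index density of \cite{FF}, and $\int\rho_{\sigma,0}\,dz=\mu$. For $t\ge0$ define
\begin{gather*}
Z_{\sigma,t}=\int\E\big([|z|^2]\,\rho_{\sigma,t}\big)\,dz,\qquad G_{\sigma,t}(\phi,\psi)=\int\E\big([\phi]\,\overline{[\psi]}\,\rho_{\sigma,t}\big)\,dz,\\
V_{\sigma,t}=Z_{\sigma,t}-\sum_\nu G_{\sigma,t}(z_\nu,z_\nu).
\end{gather*}
We have $[|f'|^2]=|P|^2+S$, and the supertrace of $\Lambda^*Y$ is $\det(1-Y)$. So \eqref{FK}, the Markov property and the cyclicity of $\Str$ give
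\begin{equation}\label{curve}
Z_t=Z_{1/t,t},\qquad G_t=G_{1/t,t}.
\end{equation}

These integrals converge and are smooth in $(\sigma,t,f)$ for $\sigma,t>0$. Moreover, when they or their derivatives are evaluated at $f-pz$, they are $O(e^{\eta|p|^2})$ for every $\eta>0$. Indeed, up to a polynomial in $|z|+|p|+\|b\|_\infty$, each integrand is bounded by the exponential of
$$-c[|f'-p|^2]+C[(1+|f'|)^{2-2\eps}]\ \le\ \eta|p|^2-\tfrac\eta4[|f'|^2]+C_\eta\qquad(0<\eta<c),$$
and one concludes as in Lemma \ref{schwartz}.

Replacing $f$ by $f-pz$ changes $P$ to $P-p$ and leaves $S$ and $J$ unchanged. Therefore each $X\in\{Z,\,G(\phi,\psi),\,V\}$ satisfies
\begin{equation}\label{heat}
\p_\sigma X_{\sigma,t}=\sum_\nu\bar\delta_{z_\nu}\delta_{z_\nu}X_{\sigma,t},\qquad X_{\sigma+a,t}(f)=\int g_a(p)\,X_{\sigma,t}(f-pz)\,dp .
\end{equation}

\begin{prop}\label{exact}
For $t>0$ and $0<\sigma\le1/t$,
$$t^2\,\p_tG_{\sigma,t}(\phi,\psi)=-\bar\delta_\psi\delta_\phi V_{\sigma,t}.$$
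\end{prop}
\begin{proof}
First let $\sigma=1/t$. Theorem \ref{trans} and \eqref{curve} give
$$\bar\delta_\psi\delta_\phi Z_{\sigma,t}=(\p_\sigma-t^2\p_t)G_{\sigma,t}(\phi,\psi).$$
By \eqref{heat} and \eqref{closed}, $\p_\sigma G_{\sigma,t}(\phi,\psi)=\bar\delta_\psi\delta_\phi\sum_\nu G_{\sigma,t}(z_\nu,z_\nu)$. Subtracting proves the claim at $\sigma=1/t$, for every $f\in M$.

Now let $a=1/t-\sigma>0$, and let $R(p)$ be the difference of the two sides, evaluated at $(\sigma,t,f-pz)$. By \eqref{heat} and the first case, $g_a*R=0$. This says that the two-sided Laplace transform of $e^{-|p|^2/a}R(p)$ vanishes on $\mathbb R^{2n}$. By the growth bound above, this transform is entire on $\C^{2n}$. So the Fourier transform vanishes too, and $R=0$.
\end{proof}

\subsection{Comparison with a Gaussian integral}
The analytic input is the following estimate in total variation. It is proved in Appendix A.

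\begin{prop}\label{key}
Let $1\le\sigma\le1/t$, $k\ge0$ and $j\in\{0,1\}$. Then
$$\int\E\Big(\big(1+\|b\|_\infty+\sigma^{-1/2}|f'(z)|\big)^k\,\big|(\sigma\p_\sigma)^j(\rho_{\sigma,t}-\rho_{\sigma,0})\big|\Big)dz\le Ct^\eps .$$
The constant $C$ depends only on $k$, the weights, and the constant in the second inequality of \eqref{tame}.
\end{prop}

Applied directly to $Z_t$, this estimate is far too weak, because $|z|^2$ is large. Proposition \ref{exact} lets us apply it to $V$ instead. Put $Z_t^{\cl}=Z_{1/t,0}$.

\begin{Thm}\label{small}
Let $0<t\le1$, and let $C$ be a constant as in Proposition \ref{key}. Then
\begin{equation}\label{Zsmall}
\Big|Z_t-Z_t^{\cl}-\frac{n\mu}{12}t\Big|\le Ct^{1+\eps}.
\end{equation}
There is a continuous function $W_t$ on $M$ with $|W_t|\le Ct^\eps$ such that, as distributions,
\begin{equation}\label{Gsmall}
G_t(\phi_i,\phi_j)=G_{1/t,0}(\phi_i,\phi_j)-\bap_{\bj}\p_iW_t .
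\end{equation}
\end{Thm}
\begin{proof}
Fix $\sigma=1/t$ and let $0<r\le t$. We have $V_{\sigma,r}=r\int\E(v\,\rho_{\sigma,r})\,dz$, where
$$v=\int_0^1|b|^2-\Big|\int_0^1b\,\Big|^2,\qquad\E\,v=n\Big(\frac16-\frac1{12}\Big)=\frac n{12}.$$
Since $\int\rho_{\sigma,0}\,dz=\mu$ for all $\sigma$, Proposition \ref{key} gives
\begin{equation}\label{V}
\Big|V_{\sigma,r}-\frac{n\mu}{12}r\Big|+|\sigma\p_\sigma V_{\sigma,r}|\le Cr^{1+\eps}.
\end{equation}
Together with the first inequality of \eqref{tame}, it also shows that $G_{\sigma,r}\to G_{\sigma,0}$ as $r\to0$, locally uniformly on $M$. Integrating Proposition \ref{exact} over $r\in(0,t]$ now yields \eqref{Gsmall}, with
$$W_t=\int_0^t\Big(V_{\sigma,r}-\frac{n\mu}{12}r\Big)\frac{dr}{r^2}.$$
Next take $\phi=\psi=z_\nu$ in Proposition \ref{exact}, sum over $\nu$, and use \eqref{heat}. This gives $r^2\p_r(Z_{\sigma,r}-V_{\sigma,r})=-\p_\sigma V_{\sigma,r}$. Hence
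$$Z_{\sigma,t}=Z_{\sigma,0}+V_{\sigma,t}-\int_0^t\p_\sigma V_{\sigma,r}\frac{dr}{r^2}.$$
By \eqref{V}, the integral is $O(\sigma^{-1}t^\eps)=O(t^{1+\eps})$, and \eqref{Zsmall} follows.
\end{proof}

Both Gaussian integrals in Theorem \ref{small} derive from one potential. If $f'(z)=p$, then the critical value of $f-pz$ at $z$ is $(f-Ef)(z)$. So we may define a smooth function on $M$ by
\begin{equation}\label{K}
K_\sigma(f)=\int|f-Ef|^2\rho_{\sigma,0}\,dz=\int g_\sigma(p)\,\kappa(f-pz)\,dp .
\end{equation}

\begin{lem}\label{classical}
We have $\bap_{\bj}\p_iK_\sigma=G_{\sigma,0}(\phi_i,\phi_j)$ and
$$K_{1/t}=\kappa+\int_t^\infty Z_r^{\cl}\frac{dr}{r^2}.$$
\end{lem}
\begin{proof}
The set $\Sigma=\{(f,z)\in M\times\C^n:f'(z)=0\}$ is a complex manifold, because its equations can be solved for the linear coefficients of $f$. The projection $\mathrm{pr}:\Sigma\to M$ is finite and proper. The function $w=f(z)$ on $\Sigma$ satisfies $dw=\sum\phi_i(z)\,du^i$, and $\kappa=\mathrm{pr}_*|w|^2$. Since $\mathrm{pr}_*$ commutes with $\p\bap$,
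$$\bap_{\bj}\p_i\kappa=\sum_{f'(x)=0}\phi_i(x)\overline{\phi_j(x)}$$
as distributions. Averaging over $f-pz$ gives the first claim. In particular $\p_\sigma K_\sigma=\sum_\nu\bar\delta_{z_\nu}\delta_{z_\nu}K_\sigma=Z_{\sigma,0}$. The function $\kappa(f-pz)$ is continuous and grows polynomially in $p$, so $K_\sigma\to\kappa$ as $\sigma\to0$. The second claim follows.
\end{proof}

\section{Anomaly Formula}

\subsection{Meromorphic extension and singularity torsion}
For $\re s\gg0$, let $\m K(s)=\int_0^1t^{s-1}K_{1/t}\,dt$.

\begin{lem}\label{mero}
The function $\m K$ extends meromorphically to $\C$, and $\m K(s)-\Gamma(n+s)I_f(s)$ extends holomorphically to $\re s>-n$. In particular,
$$A(f)=\Res_{s=0}\frac{1-s}{\Gamma(1+s)}\,\m K(s).$$
\end{lem}
\begin{proof}
We follow Bernstein \cite{Ber}; see also \cite[Chapter 1]{Bj}. View $R=|f-Ef|^2|\det f''|^2$ and $\Omega=1+|f'|^2$ as polynomials on $\mathbb R^{2n}$, and let $\m B(s)=\int R\,\Omega^{-s}dz$. The module $\C(s)[x,\Omega^{-1}]\Omega^{-s}$ is holonomic. So its quotient by the images of the $\p/\p x_k$ has finite dimension over $\C(s)$. The elements $R\,\Omega^{-s-k}$, $k\ge0$, are therefore linearly dependent modulo derivatives. Integrating for $\re s\gg0$ gives a non-trivial relation $\sum_ka_k(s)\m B(s+k)=0$ with polynomial coefficients. This relation continues $\m B$ to $\C$.

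Now
$$\int_0^\infty t^{s-1}e^{-t}K_{1/t}\,dt=\pi^{-n}\Gamma(n+s)\m B(n+s),$$
and the part of the integral over $t\ge1$ is entire. Inserting $1=e^{-t}\sum_{k<l}t^k/k!+O(t^l)$ in $\m K$, with $l$ arbitrary, continues $\m K$ to $\C$.

Finally, $\int_0^\infty t^{s-1}g_{1/t}(p)\,dt=\pi^{-n}\Gamma(n+s)|p|^{-2n-2s}$. So $\m K(s)$ and $\Gamma(n+s)I_f(s)$ differ by the integrals of $t^{s-1}g_{1/t}(p)\kappa(f-pz)$ over $\{t\le1,|p|\le1\}$ and over $\{t\ge1,|p|\ge1\}$. Both are holomorphic for $\re s>-n$.
\end{proof}

Put $D_t=Z_t-Z_t^{\cl}$. By \eqref{Zsmall}, the following integral converges locally uniformly on $M$:
\begin{equation}\label{F}
F(f)=\kappa(f)+\frac{n\mu}{12}\big(1+\Gamma'(1)\big)-\int_0^\infty\Big(D_t-\frac{n\mu}{12}\,t\,1_{t<1}\Big)\frac{dt}{t^2}.
\end{equation}

\begin{prop}\label{zeta}
The function $\zeta^2_f$ extends meromorphically to $\re s>-\eps$. The coefficient of $s$ in its Laurent expansion at $0$ is $(-1)^n(A(f)-F(f))$. If $\m K$ has at most a simple pole at $0$, then $\zeta_f^2$ is regular there and $\zeta_f^2(0)=(-1)^nn\mu/12$.
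\end{prop}
\begin{proof}
As $t\to\infty$, $Z_t$ tends exponentially fast to a limit $Z_\infty$. By Proposition \ref{ZN} and integration by parts,
$$(-1)^n\zeta_f^2(s)=\frac{1-s}{\Gamma(s)}\int_0^\infty t^{s-2}(Z_t-Z_\infty)\,dt\qquad(\re s\gg0).$$
By Lemma \ref{classical}, $\int_0^1t^{s-2}Z_t^{\cl}\,dt=s\m K(s)-K_1$. Therefore
\begin{equation}\label{zetaK}
(-1)^n\zeta_f^2(s)=\frac{1-s}{\Gamma(1+s)}\Big(s^2\m K(s)+\frac{n\mu}{12}+s\,h(s)\Big),
\end{equation}
where
$$h(s)=-K_1+\int_0^1t^{s-2}\Big(D_t-\frac{n\mu}{12}t\Big)dt+\frac{Z_\infty}{1-s}+\int_1^\infty t^{s-2}(Z_t-Z_\infty)\,dt .$$
By \eqref{Zsmall}, $h$ is holomorphic for $\re s>-\eps$, $s\ne1$. Lemma \ref{classical} at $t=1$ gives $h(0)=\frac{n\mu}{12}(1+\Gamma'(1))-F(f)$. Since $(1-s)/\Gamma(1+s)=1-(1+\Gamma'(1))s+O(s^2)$, all claims follow from \eqref{zetaK} and Lemma \ref{mero}.
\end{proof}

\begin{Def}
For $f\in M$, $-\log T^2(f)$ is the coefficient of $s$ in the Laurent expansion of $\zeta_f^2$ at $0$.
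\end{Def}

\subsection{Anomaly formula}

\begin{Thm}[Anomaly Formula]\label{af}
For arbitrary weights, $(-1)^n\log T^2+A=F$. This function is smooth on $M$, and
$$\bap_{\bj}\p_iF=\tr C_i\bar C_{\bj}.$$
\end{Thm}
\begin{proof}
The first identity is Proposition \ref{zeta}. By Lemma \ref{classical}, $F$ is the locally uniform limit, as $t\to0$, of
$$F_t=K_{1/t}-\int_t^\infty Z_r\frac{dr}{r^2}+\frac{n\mu}{12}\big(1+\Gamma'(1)-\log t\big).$$
By Lemma \ref{classical}, Corollary \ref{large} and \eqref{Gsmall},
\begin{align*}
\bap_{\bj}\p_iF_t&=G_{1/t,0}(\phi_i,\phi_j)-G_t(\phi_i,\phi_j)+\tr C_i\bar C_{\bj}\\
&=\tr C_i\bar C_{\bj}+\bap_{\bj}\p_iW_t .
\end{align*}
Since $W_t\to0$ locally uniformly, the formula holds in the sense of distributions. In particular the continuous function $F$ has a smooth Laplacian $\sum_i\bap_{\bar i}\p_iF$. So $F$ is smooth.
\end{proof}

With Lemma \ref{mero} and Proposition \ref{zeta}, this proves Theorem \ref{T1}.

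\subsection{The anomaly term}

\begin{Thm}\label{hom}
Let all weights equal $1/d$, and put $f^{[\lambda]}(z)=\lambda^df(z/\lambda)$. Then $\zeta_f^2$ is regular at $0$, and
\begin{equation}\label{Ahom}
A(f)=\frac1{(d!)^2}\,\frac{\p^{2d}}{\p\lambda^d\,\p\bar\lambda^d}\Big|_{\lambda=0}K_1(f^{[\lambda]}).
\end{equation}
Thus $A$ is a polynomial in the coefficients of $f-f_0$ and their conjugates, its coefficients are smooth in $f_0$, and $A(f_0)=0$. If $n=1$, then $A(f)=\frac1\mu\big|\sum_{f'(x)=0}f(x)\big|^2$.
\end{Thm}
\begin{proof}
The map $\lambda\mapsto f^{[\lambda]}$ is a polynomial map $\C\to M$ with $f^{[0]}=f_0$. We have $(f-pz)^{[\lambda]}=f^{[\lambda]}-\lambda^{d-1}pz$ and $\kappa(f^{[\lambda]})=|\lambda|^{2d}\kappa(f)$. So \eqref{K} gives
$$K_{1/t}(f)=|\lambda|^{-2d}K_1(f^{[\lambda]}),\qquad t=|\lambda|^{2(d-1)}.$$
Hence the smooth function $K_1(f^{[\lambda]})$ depends only on $|\lambda|$. Its Taylor series is an asymptotic expansion of $K_{1/t}$ in powers of $t^{1/(d-1)}$, with constant term \eqref{Ahom}. So $\m K$ has at most a simple pole at $0$, with this residue. The structure of $A$ follows from the chain rule.

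Let $n=1$. For large $|p|$, the critical values of $f-pz$ are the $\mu$ branches of one Laurent series $\sum c_kp^{k/\mu}$. The mean of $\kappa(f-pz)$ over a large circle is $\mu\sum|c_k|^2|p|^{2k/\mu}$, so \eqref{IA} gives $A(f)=\mu|c_0|^2$. The sum of the branches is a polynomial in $p$ with constant term $\mu c_0$. Evaluating it at $p=0$ finishes the proof.
\end{proof}

For unequal weights, $A$ need not vanish on quasi-homogeneous polynomials.

\begin{lem}\label{two}
Let $f(x,y)\in M$ be quasi-homogeneous, with $q_1>q_2$ and $m=1/(q_1-q_2)\notin\mathbb Z$. Let $\sum_ec_{a,e}\,p^e$, $1\le a\le\mu$, be the Puiseux expansions at $p=0$ of the critical values of $f-x-py$. Then $\zeta_f^2$ is regular at $0$, and
$$A(f)=\frac{\pi m}{\sin\pi m}\sum_a|c_{a,m}|^2 .$$
\end{lem}
\begin{proof}
Put $\alpha=1/(1-q_1)$ and $\omega=(1-q_2)/(1-q_1)>1$, so that $m=\alpha/(\omega-1)$. Let $k(v)$ be the mean of $\kappa(f-x-py)$ over $|p|^2=v$. By Parseval's identity, $k(v)=\sum_ek_ev^e$ on some interval $[0,v_0]$, with $k_e=\sum_a|c_{a,e}|^2$. Quasi-homogeneity gives $k(v)=O(v^{\alpha/\omega})$ at infinity, and it turns \eqref{K} into
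$$K_\sigma=\sigma^\alpha\int_0^\infty\!\!\int_0^\infty r_1^\alpha\,k\big(\sigma^{1-\omega}r_2r_1^{-\omega}\big)e^{-r_1-r_2}\,dr_1dr_2 .$$
Split $k$ at $v_0$, and let $k^\bullet$ and $K^\bullet$ refer to either piece. With $\xi=m-s/(\omega-1)$,
$$\int_0^\infty\sigma^{-s-1}K^\bullet_\sigma\,d\sigma=\frac{\Gamma(1+\xi)\Gamma(1+\alpha-\omega\xi)}{\omega-1}\int_0^\infty v^{-\xi-1}k^\bullet(v)\,dv .$$
For the piece $v<v_0$ this converges when $-1<\re\xi<0$. For the other piece it converges when $\alpha/\omega<\re\xi<(\alpha+1)/\omega$. Both strips contain points with $s>0$. So in each case the integral over $\sigma<1$ is holomorphic on a left half-plane that meets the strip and contains $0$.

It follows that $\m K(s)=\int_1^\infty\sigma^{-s-1}K_\sigma\,d\sigma$ has the same polar part at $s=0$ as the sum of the two right sides. There $\xi=m$ and $1+\alpha-\omega\xi=1-m$, so the Gamma factors are regular. The only pole comes from the term $k_mv_0^{m-\xi}/(m-\xi)$. It is simple, with residue $\Gamma(1+m)\Gamma(1-m)k_m$.
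\end{proof}

\begin{Thm}\label{blow}
Let $f_u=\frac16x^6+\frac u7x^3y^7+\frac1{14}y^{14}$. There is $c>0$ such that $A(f_u)\ge c\,u^{-35}$ for small $u>0$. Hence $\log T^2(f_u)\to-\infty$ as $u\to0^+$, although $\log T^2(f_0)$ is finite.
\end{Thm}
\begin{proof}
Here $m=21/2$ and $\sin\pi m=1$. So it suffices to bound $|c_{a,m}|$ from below for one branch.

For small $\varepsilon$, the critical value of $\frac16x^6-x+\frac\varepsilon7x^3$ near $x=1$ is a holomorphic function $-\frac56+\frac\varepsilon7+O(\varepsilon^2)$. Put $y=u^{1/7}\eta$ and $p=u^{13/7}\varpi$. Eliminating $x$ from $f_u-x-py$ leaves
$$-\tfrac56+u^2\Big(\tfrac17\eta^7+\tfrac1{14}\eta^{14}+O(u^2\eta^{14})-\varpi\eta\Big).$$
The critical points near $\eta=0$ satisfy $\varpi=\eta^6(1+\eta^7+O(u^2\eta^7))$. So $\eta=\sum_{k\ge1}a_k(u)\varpi^{k/6}$, with each $a_k$ continuous at $u=0$. Lagrange inversion gives
$$a_{57}(0)=\frac1{57}\binom{-19/2}{8}\neq0 .$$
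The derivative of a critical value with respect to $p$ is $-y$. On this branch we therefore have
$$|c_{a,21/2}|=\tfrac2{21}|a_{57}(u)|\,u^{\frac17-\frac{13}7\cdot\frac{19}2}=\tfrac2{21}|a_{57}(u)|\,u^{-35/2}.$$
Lemma \ref{two} gives the bound on $A$. The last claim follows because $\log T^2=F-A$ and $F$ is smooth.
\end{proof}

\subsection{Fixing the holomorphic ambiguity}
Let $f\in M$ be Morse, with critical points $x_1,\dots,x_\mu$. Set
$$\Phi(f)=F(f)-\kappa(f)-\frac1{12}\sum_a\log|\det f''(x_a)|-n\mu\,\zeta_R'(-1).$$
The eigenvalues of $C_f$ are the critical values. So $\m E(f)=\tr C_f\bar C_f-\kappa(f)$ is non-negative, by Schur's inequality.

\begin{lem}\label{limit}
$\Phi(\beta f)$ depends only on $|\beta|$, and it tends to $0$ as $\beta\to\infty$.
\end{lem}
\begin{proof}
\emph{Symmetries.} Multiplying $(k,l)$-forms by $e^{ik\vartheta}$ conjugates $\Delta_f$ to $\Delta_{e^{i\vartheta}f}$. This gives the first claim. The second identity in \eqref{scale} also holds for $Z^{\cl}$, so \eqref{F} gives $F(f^\lambda)=F(f)+\frac{n\mu}{12}\log|\lambda|^2$. Hence $\Phi(f^\lambda)=\Phi(f)$. We may thus replace $\beta f$ by
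$$f^{(\beta)}(z)=\beta f(z/\sqrt\beta),\qquad\beta\ge1 .$$
Its critical points are $\sqrt\beta\,x_a$, with Hessians $f''(x_a)$.

\emph{Quadratic forms.} Let $Q$ be a non-degenerate quadratic form, with all weights $\frac12$. We claim that $\Phi(Q)=0$. A unitary change of coordinates gives $Q=\frac12\sum m_\nu z_\nu^2$ with $m_\nu>0$. Both $Z_t$ and $Z_t^{\cl}$ are additive over the summands, so we may take $n=1$. On $0$-forms and on $2$-forms, the eigenvalues are $km_1$ with multiplicity $k\ge1$. By the proof of Proposition \ref{ZN}, we may replace $N^2$ by $(N-1)^2$ in $\zeta_Q^2$. So $\zeta_Q^2(s)=m_1^{-s}\zeta_R(s-1)$. Since $A(Q)=0$, we get $F(Q)=\frac1{12}\log m_1+\zeta_R'(-1)$, as claimed.

\emph{Localization.} Let $Q_a$ be the quadratic form with Hessian $f''(x_a)$. It remains to show that $(F-\kappa)(f^{(\beta)})\to\sum_aF(Q_a)$. The second inequality of \eqref{tame} holds for $f^{(\beta)}$ uniformly in $\beta\ge1$, and hence so does \eqref{Zsmall}. By dominated convergence in \eqref{F}, it suffices to prove:
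\begin{enumerate}
\item[(a)] $D_t(f^{(\beta)})\to\sum_aD_t(Q_a)$ for each $t>0$;
\item[(b)] $D_t(f^{(\beta)})$ is bounded for $t\ge1$ and $\beta\ge1$.
\end{enumerate}

For any superpotential in $M$ and any holomorphic polynomial $h$, we have
\begin{equation}\label{holo}
\langle h\rangle_t=\tr C_h=\int h\,\rho_{1/t,0}\,dz .
\end{equation}
Indeed, $h\Delta_f=\{\bap_f,h\bap_f^\dag\}$, so $\langle h\rangle_t$ does not depend on $t$, and we may let $t\to\infty$. For the second equality, $\sum_{f'(z)=p}h(z)$ is a polynomial in $p$, so its Gaussian mean is its value at $0$.

Choose $h$ with $h(z)=\bar x_a\cdot z-\frac12|x_a|^2+O(|z-x_a|^3)$ at every $x_a$. Then $\chi=|z|^2-h-\bar h$ equals $|z-x_a|^2+O(|z-x_a|^3)$ there. Put $\chi_\beta(z)=\beta\chi(z/\sqrt\beta)$. By \eqref{holo} and its conjugate,
\begin{equation}\label{chi}
D_t(f^{(\beta)})=\int\chi_\beta(z)\Big((-1)^n\tr(-1)^Np_t(z,z)-\rho_{1/t,0}(z)\Big)dz,
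\end{equation}
where $p_t$ and $\rho$ now refer to $f^{(\beta)}$.

Let $r(z)$ be the distance from $z$ to $\{\sqrt\beta\,x_a\}$. Since $f$ is Morse and satisfies \eqref{tame}, the following bounds hold uniformly in $\beta\ge1$:
$$|(f^{(\beta)})'|\ge cr,\qquad|(f^{(\beta)})'|^2-\|L_{f^{(\beta)}}\|\ge cr^2-C,\qquad|\chi_\beta|\le C(1+r)^k .$$
The function $r$ is $1$-Lipschitz. So \eqref{FK} gives, as in Lemma \ref{schwartz},
$$\|p_t(z,z)\|+\rho_{1/t,0}(z)\le C_te^{-c_tr(z)^2}$$
uniformly in $\beta$. Split $\C^n$ according to the nearest critical point, and write $z=\sqrt\beta\,x_a+y$. For fixed $y$, we have $\chi_\beta(z)\to|y|^2$. By dominated convergence in \eqref{FK}, $p_t(z,z)$ tends to the heat kernel of $Q_a$ at $(y,y)$. The density $\rho_{1/t,0}$ converges in the same way. This proves (a).

For $t\ge1$, the eigenfunction expansion gives $|\tr(-1)^Np_t(z,z)|\le\tr p_1(z,z)$. So the first term of \eqref{chi} is bounded. The second term is at most $C\mu\int(1+|p|)^kg_{1/t}(p)\,dp$, which is also bounded. This proves (b).
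\end{proof}

\begin{Thm}\label{morse}
For every Morse $f\in M$,
$$\Phi(f)=4\int_1^\infty\m E(\beta f)\log\beta\,\frac{d\beta}\beta .$$
In particular the integral converges and $\Phi(f)\ge0$.
\end{Thm}
\begin{proof}
By Theorem \ref{af}, $\p_w\p_{\bar w}\Phi(e^wf)=\m E(e^wf)$ for $w\in\C$. By Lemma \ref{limit}, $\Phi(e^wf)=\varphi(\re w)$ with $\varphi(+\infty)=0$. So $\varphi''(x)=4\m E(e^xf)\ge0$. A convex function with a finite limit at $+\infty$ has $\varphi'(+\infty)=0$. Integrating twice gives $\varphi(0)=\int_0^\infty x\varphi''(x)\,dx$.
\end{proof}

This is Theorem \ref{T3}. Morse polynomials are dense in $M$, so it determines $F$ everywhere. It also gives the dependence on the metric. For the invariant sector of a homogeneous polynomial of degree $n$, the analogous law is due to \cite{TY}.

\begin{Cor}\label{metric}
For $f\in M$ and $\Psi\in\m G$,
$$F(f\circ\Psi)=F(f)+\frac\mu{12}\log|\det\Psi|^2 .$$
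\end{Cor}
\begin{proof}
A tangent vector $\phi$ to the $\m G$-orbit of $f$ lies in the Jacobian ideal, so $C_\phi=0$. The form $\tr C_i\bar C_{\bj}\,du^i\wedge d\bar u^j$ is closed, so it is $\m G$-invariant by Cartan's formula. The action is linear, so $\tr C_f\bar C_f$ is invariant too. As $\kappa$ is invariant, Theorem \ref{morse} gives $\Phi(f\circ\Psi)=\Phi(f)$. This proves the claim for Morse $f$, and the general case follows by continuity.
\end{proof}

\noindent\textbf{Remark:} Let $\Psi=\mathrm{diag}(\beta^{q_\nu})$. Then $\beta f\circ\Psi^{-1}\to f_0$ as $\beta\to0^+$. With $\hat c=\sum(1-2q_\nu)$, Corollary \ref{metric} gives, for Morse $f$,
$$\Phi(\beta f)=-\frac{\mu\hat c}{12}\log\beta+F(f_0)-\frac1{12}\sum_a\log|\det f''(x_a)|-n\mu\,\zeta_R'(-1)+o(1).$$
So the corrected torsion of the singularity $f_0$ supplies the constant that connects the massive and conformal limits of the $tt^*$ potential.

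\appendix
\section{The proof of Proposition \ref{key}}

Let $d$ bound the degrees of the elements of $\m P$. We use only the second inequality of \eqref{tame}, together with $1\le\sigma\le1/t$ and $0<\eps\le\frac12$.

Let $\theta=1/(2+2\eps)<\frac12$, and let $B$ be $1$ plus the $\theta$-H\"older seminorm of $b$. Then $\|b\|_\infty\le B$, and all moments of $B$ are finite. Put
\begin{gather*}
\xi(\tau)=\sigma^{-1/2}f'(\gamma(\tau)),\qquad x=\max\big(1,\max_\tau|\xi(\tau)|\big),\\
\Theta=|P|^2/\sigma+tS=|[\xi]|^2+t\sigma\big[|\xi-[\xi]|^2\big].
\end{gather*}
Then $\rho_{\sigma,t}=\pi^{-n}e^{-\Theta}\sigma^{-n}J$. Since $t\sigma\le1$, we have $\Theta\ge t[|f'|^2]$.

Taylor's formula and \eqref{tame} give
\begin{equation}\label{taylor}
|f'(y)-f'(y_0)|\le C(1+|f'(y_0)|)^{2-2\eps}\,|y-y_0|\,(1+|y-y_0|)^{d-1}.
\end{equation}
Take $y_0=z$ and use $t^{1/2}\sigma^{1/2-\eps}\le t^\eps$. This gives
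\begin{equation}\label{osc}
|\xi(\tau)-\xi(0)|\le Ct^\eps(1+|\xi(0)|)^2B^d .
\end{equation}
Similarly, $t\|H(\gamma(\tau))\|\le Ct^\eps x^2$. Jensen's inequality gives $t[\|H\|]\le C(1+\Theta)^{1-\eps}$. With $U=\exp\big(C(1+\Theta)^{1-\eps}\big)$, we obtain
\begin{equation}\label{Y}
\|Y(\tau)\|\le U,\qquad\|Y(\tau)-1\|\le Ct^\eps x^2U,\qquad U^{2n}e^{-\Theta}\le Ce^{-\Theta/2}.
\end{equation}

\begin{lem}\label{decay}
For each $l$ there are $l'$ and $C$ such that
$$e^{-\Theta/2}+e^{-|\xi(0)|^2/2}\le CB^{l'}x^{-l}.$$
\end{lem}
\begin{proof}
By \eqref{osc}, $x\le C(1+|\xi(0)|)^2B^d$, which handles the second term. For the first term it suffices to prove $x^{2\eps}\le CB^3(1+\Theta)$. We may assume $x>1$.

Let $R=\sqrt\sigma\,x=|f'(\gamma(\tau_0))|$. By \eqref{taylor}, there is $c\in(0,1]$ such that $|f'-f'(\gamma(\tau_0))|\le R/2$ on the ball of radius $cR^{2\eps-1}$ around $\gamma(\tau_0)$. Put $\lambda=\sqrt t\,BR^{1-2\eps}/c$.

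If $\lambda\le1$, the whole loop lies in this ball. Then $|P|\ge R/2$, and $\Theta\ge x^2/4$.

If $\lambda>1$, the loop lies in the ball for a set of $\tau$ of measure at least $\lambda^{-1/\theta}$. Using $\lambda\le BR/c$, we get
$$\Theta\ge\tfrac14tR^2\lambda^{-2-2\eps}=\tfrac14c^2B^{-2}R^{4\eps}\lambda^{-2\eps}\ge c'B^{-3}R^{2\eps}\ge c'B^{-3}x^{2\eps}.\qedhere$$
\end{proof}

We avoid estimating the volume of the region where $x$ is bounded, since it depends on the weights. We integrate only Jacobians over it.

Fix $b$ and $\tau_1,\dots,\tau_{2n}\in[0,1]$, and put $\Xi=(\xi,\bar\xi)\in\C^{2n}$. Call $h=(h_1,\dots,h_{2n})$ \emph{admissible} if each $h_i$ is a component of $\Xi(0)$ or of $t^{-\eps}(\Xi(\tau_i)-\Xi(0))$. Let $\Jac h$ be the Jacobian determinant of $h$ with respect to $(\bar z,z)$.

\begin{lem}[B\'ezout Argument]\label{bezout}
If $h$ is admissible, then
$$\int x^{-4n-1}|\Jac h|\,dz\le CB^{2nd}.$$
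\end{lem}
\begin{proof}
Each $h_i$ is a polynomial of degree $\le d$ on $\mathbb R^{2n}$, and $|h_i|\le Cx^2B^d$ by \eqref{osc}. By multilinearity, we may replace each $h_i$ by its real or imaginary part. By B\'ezout's theorem, a fibre of the resulting real map contains at most $d^{2n}$ points at which the Jacobian is non-zero. The area formula then gives
$$\int_{2^j\le x<2^{j+1}}|\Jac h|\,dz\le C(4^jB^d)^{2n}.$$
Multiply by $2^{-j(4n+1)}$ and sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let
$$\m R=\sum_h\int_{[0,1]^{2n}}|\Jac h|\,d\tau_1\cdots d\tau_{2n},$$
where the sum runs over the finitely many admissible choices.

We have $1-Y(1)=t\int_0^1Y(\tau)H(\gamma(\tau))\,d\tau$. The matrix $\sigma^{-1/2}H(\gamma(\tau))$ is the Jacobian matrix of $\Xi(\tau)$ with respect to $(\bar z,z)$. Expanding the determinant by rows gives
$$(-1)^n\sigma^{-n}J=\int_{[0,1]^{2n}}\sum_{j_1,\dots,j_{2n}}\prod_{i=1}^{2n}Y_{ij_i}(\tau_i)\,\Jac\big(\Xi_{j_1}(\tau_1),\dots,\Xi_{j_{2n}}(\tau_{2n})\big)\,d\tau .$$
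Substitute $Y=1+(Y-1)$ and $\Xi(\tau)=\Xi(0)+(\Xi(\tau)-\Xi(0))$. The term without any difference is $\Jac\Xi(0)=(-1)^n\sigma^{-n}|\det f''(z)|^2$. Every other term gains a factor $t^\eps$, either from \eqref{Y} or from the definition of admissibility. Hence
$$\sigma^{-n}\big|J-|\det f''(z)|^2\big|\le Ct^\eps x^2U^{2n}\m R,\qquad\sigma^{-n}|\det f''(z)|^2\le\m R .$$

By \eqref{osc}, both $\Theta$ and $|[\xi]|^2$ differ from $|\xi(0)|^2$ by at most $Ct^\eps x^3B^d$. In particular,
$$\big|e^{-\Theta}-e^{-|\xi(0)|^2}\big|\le Ct^\eps x^3B^d\big(e^{-\Theta}+e^{-|\xi(0)|^2}\big).$$
The operator $\sigma\p_\sigma$ multiplies $\rho_{\sigma,t}$ by $|[\xi]|^2-n$, and it multiplies $\rho_{\sigma,0}$ by $|\xi(0)|^2-n$. Combining these facts with \eqref{Y}, we see that the integrand of Proposition \ref{key} is at most
$$Ct^\eps(xB)^{k'}\big(e^{-\Theta/2}+e^{-|\xi(0)|^2/2}\big)\m R$$
for some $k'$. By Lemma \ref{decay}, this is at most $Ct^\eps B^{k''}x^{-4n-1}\m R$ for some $k''$. Integrate over $z$ using Lemma \ref{bezout}, and then take the expectation over $b$.
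\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber}
Bernstein, I. N. ``The analytic continuation of generalized functions with respect to a parameter.'' \textit{Functional Analysis and Its Applications} 6 (1972): 273--285.

\bibitem{BCOV}
Bershadsky, M., Cecotti, S., Ooguri, H. and Vafa, C. ``Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes.'' \textit{Communications in Mathematical Physics} 165 (1994): 311--427.

\bibitem{BGS}
Bismut, J.-M., Gillet, H. and Soul\'e, C. ``Analytic torsion and holomorphic determinant bundles I, II, III.'' \textit{Communications in Mathematical Physics} 115 (1988): 49--78, 79--126, 301--351.

\bibitem{BZ}
Bismut, J.-M. and Zhang, W. ``An extension of a theorem by Cheeger and M\"uller.'' \textit{Ast\'erisque} 205 (1992).

\bibitem{Bj}
Bj\"ork, J.-E. \textit{Rings of Differential Operators}. North-Holland, 1979.

\bibitem{CFIV}
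Cecotti, S., Fendley, P., Intriligator, K. and Vafa, C. ``A new supersymmetric index.'' \textit{Nuclear Physics B} 386 (1992): 405--452.

\bibitem{CV91}
Cecotti, S. and Vafa, C. ``Topological--anti-topological fusion.'' \textit{Nuclear Physics B} 367 (1991): 359--461.

\bibitem{CV93}
Cecotti, S. and Vafa, C. ``Ising model and $N=2$ supersymmetric theories.'' \textit{Communications in Mathematical Physics} 157 (1993): 139--178.

\bibitem{DY}
Dai, X. and Yan, J. ``Witten deformation on non-compact manifolds: heat kernel expansion and local index theorem.'' \textit{arXiv:2011.05468}.

\bibitem{Fan}
Fan, H. ``Schr\"odinger equations, deformation theory and $tt^*$-geometry.'' \textit{arXiv:1107.1290}.

\bibitem{FF}
Fan, H. and Fang, H. ``Torsion type invariants of singularities.'' \textit{arXiv:1603.06530}.

\bibitem{FLY}
Fang, H., Lu, Z. and Yoshikawa, K.-I. ``Analytic torsion for Calabi--Yau threefolds.'' \textit{Journal of Differential Geometry} 80 (2008): 175--259.

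\bibitem{Gu}
G\"uneysu, B. ``The Feynman--Kac formula for Schr\"odinger operators on vector bundles over complete manifolds.'' \textit{Journal of Geometry and Physics} 60 (2010): 1997--2010.

\bibitem{LW}
Li, S. and Wen, H. ``On the $L^2$-Hodge theory of Landau--Ginzburg models.'' \textit{arXiv:1903.02713}.

\bibitem{Tang}
Tang, X. ``$tt^*$ geometry, singularity torsion and anomaly formulas.'' \textit{arXiv:1710.03915}.

\bibitem{TY}
Tang, X. and Yan, J. ``The genus-one B-model Calabi--Yau/Landau--Ginzburg correspondence.'' \textit{arXiv:2610.33984}.

\end{thebibliography}
\end{document}
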